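# Asymptotic analysis and uniqueness for slightly subcritical $p$-Laplace problems in convex and in symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<N$ and let $\Omega\subset\mathbb R^N$ be smooth, bounded and convex. We prove that the extremal function of the embedding $W^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ is unique, up to a factor, when $q$ is close to the critical exponent. It gives the only positive solution of $-\Delta_pu=u^{q-1}$ below any fixed energy level smaller than that of two bubbles. If $\Omega$ is instead symmetric and strictly convex in $N$ orthogonal directions, there is exactly one positive solution, with no restriction on the energy. The proofs combine sharp blow-up asymptotics with Pohozaev identities for the $p$-Green function.

## 1. Introduction

Let $N\ge2$, $1<p<N$, $p^*:=\frac{Np}{N-p}$, and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer normal $\nu$. We study the quasilinear Lane–Emden problem

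$$-\Delta_pu=u^{q-1}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u\in W^{1,p}_0(\Omega),\tag{1.1}$$

where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $p<q<p^*$. The *energy* of a solution is $\int u^q=\int|\nabla u|^p$. A solution is obtained by normalizing an extremal of the Sobolev–Poincaré constant

$$\lambda_q(\Omega):=\min_{w\in W_0^{1,p}(\Omega)\setminus\{0\}}\frac{\|\nabla w\|_p^p}{\|w\|_q^p}.\tag{1.2}$$

For $q>p$, neither solutions nor extremals are unique in general. Whether they are unique in convex domains is an old question; see [Da] for $p=2$ and [Ka, BL] for general $p$. We answer it for the extremals, for all $1<p<N$, in the regime

$$q=p^*-\varepsilon,\qquad \varepsilon>0\text{ small}.$$

We consider two classes of domains.

* **(C)** $\Omega$ is convex.
* **(S)** For each $i$, $\Omega$ is symmetric with respect to $\{x_i=0\}$, and $x_i\nu_i>0$ on $\partial\Omega\cap\{x_i\ne0\}$.

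Domains of type (S) need not be convex. Let $S$ be the best constant in $S\|w\|_{p^*}^p\le\|\nabla w\|_p^p$, so that one bubble has energy $S^{N/p}$.

**Theorem 1.1.** *Assume (C) and let $S^{N/p}<E<2S^{N/p}$. There is $\varepsilon_0=\varepsilon_0(N,p,\Omega,E)>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem (1.1) has exactly one solution of energy at most $E$. In particular, the extremal of (1.2) is unique up to a multiplicative constant.*

**Theorem 1.2.** *Assume (S). There is $\varepsilon_0=\varepsilon_0(N,p,\Omega)>0$ such that (1.1) has exactly one solution for $0<\varepsilon<\varepsilon_0$.*

To our knowledge, for $p\neq2$ and $q$ near $p^*$, uniqueness was previously known only in balls.

We use the scheme by which De Marchis, Ianni and Saldaña [DIS] treat the fractional Laplacian in symmetric domains, and which originates in Grossi [Gr]. It has three parts:

1. show that the solutions carry a single bubble;
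2. determine the blow-up rate from Pohozaev identities for the Green function;
3. subtract the Pohozaev identities of two solutions to show that they coincide.

To describe the second part, set

$$a:=\frac{N-p}{p-1},\qquad \theta:=\frac p{q-p},\qquad \Gamma(x):=\frac{|x|^{-a}}{a\,|\mathbb S^{N-1}|^{1/(p-1)}},$$

so that $-\Delta_p\Gamma=\delta_0$. Let $G_\xi$ solve $-\Delta_pG_\xi=\delta_\xi$ in $\Omega$ with zero boundary values. The *$p$-Robin function* is
$$\mathcal R(\xi):=\lim_{x\to\xi}\big(\Gamma(x-\xi)-G_\xi(x)\big).$$
Under (C) we show that $D^2\mathcal R>0$ in $\Omega$ (Proposition 2.3), so $\mathcal R$ has at most one critical point. Finally, let

$$U(y):=\Big(1+a^{-1}N^{-\frac1{p-1}}|y|^{\frac p{p-1}}\Big)^{-\frac{N-p}p},\qquad \gamma:=\Big(\int_{\mathbb R^N}U^{p^*-1}\Big)^{\frac1{p-1}}.$$

**Theorem 1.3.** *Let $u_\varepsilon$ solve (1.1). Assume either (S), or (C) together with $\limsup_{\varepsilon\to0}\int u_\varepsilon^q<2S^{N/p}$. Write $M_\varepsilon=\max u_\varepsilon=u_\varepsilon(x_\varepsilon)$. Then, as $\varepsilon\to0$, we have $M_\varepsilon\to\infty$, $\int u_\varepsilon^q\to S^{N/p}$ and $x_\varepsilon\to x_0$. Here $x_0=0$ under (S), and $x_0$ is the critical point of $\mathcal R$ under (C). Moreover,*

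$$\varepsilon M_\varepsilon^{\frac p{p-1}}\to p^*\gamma^pS^{-N/p}\,\mathcal R(x_0),\tag{1.3}$$

$$M_\varepsilon^{\frac1{p-1}}u_\varepsilon\to\gamma\,G_{x_0}\quad\text{in }C^1_{loc}(\overline\Omega\setminus\{x_0\}),\tag{1.4}$$

*and $u_\varepsilon(x)\le CM_\varepsilon U\big(M_\varepsilon^{1/\theta}(x-x_\varepsilon)\big)$ in $\Omega$.*

For $p=2$, (1.3) is the formula of Han [Ha] and Rey [Re].

The third part needs a new argument. In [DIS] the difference of two solutions is controlled through the Kelvin transform and Green's representation formula, and symmetry removes the translation modes. For $p\ne2$ the first two tools do not exist, and the linearized operator degenerates at the top of the bubble. Under (C) there is no symmetry either.

We therefore move one solution by a translation and a dilation until the two bubbles match. An energy estimate shows that the remaining difference is controlled by the size of this motion. The subtracted Pohozaev identities then force the motion to be trivial.

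Two cases remain open: exponents $q$ far from $p^*$, and solutions with two or more bubbles in nonsymmetric convex domains. For $p=2$ the latter are excluded in [GT] by an argument that uses linearity.

### Previously known results

For $p=2$, Lin [Lin] proved uniqueness of extremals in planar convex domains. Uniqueness of all solutions in the plane was obtained recently in [CLPZZ, BCDT]. For $N\ge3$ and $q$ near $2^*$, it is due to Grossi [Gr] in symmetric domains, and to Li, Wei and Zou [LWZ] in convex domains with nondegenerate Robin function.

Strict convexity of the classical Robin function goes back to [CF, CT]. Positivity of its Hessian was proved by Li, Liu and Ma through a translation–curvature identity; see the account and the spectral extensions in [LW]. Formula (2.9) below is a quasilinear version of that idea.

For $p\ne2$, uniqueness is known for $q<p$ [DiS] and in balls [AY]. For extremals it is also known when $p>2$ and $q$ is slightly larger than $p$ [BL], and in convex domains when $p>N$ and $q=\infty$ [HL]. The blow-up rate in a ball was found in [KP]. Concentration of extremals in general domains is studied in [GP, Fl], and a related blow-up analysis for the Brezis–Nirenberg problem is in [AE].

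Section 2 contains the tools and the study of $\mathcal R$. Section 3 shows that the solutions carry one bubble. Section 4 proves Theorem 1.3, and Section 5 proves Theorems 1.1 and 1.2.

## 2. Notations and preliminaries

We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and extend solutions by zero outside $\Omega$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$. Constants do not depend on $\varepsilon$, and we pass to subsequences without relabeling. We will often use

$$(a+1)(p-1)=N-1,\quad (a+1)p=N+a,\quad a-\tfrac{N-p}p=\tfrac ap,\quad \theta q-N=\tfrac{(N-p)\varepsilon}{q-p}>0 .$$

Note that $\theta=\frac{N-p}p+O(\varepsilon)$. The equation in (1.1) is invariant under $u\mapsto\rho^\theta u(z+\rho\,\cdot)$, and this map multiplies the energy by $\rho^{\theta q-N}$.

### 2.1. Regularity and isolated singularities

Bounded solutions of $-\Delta_pu=f\in L^\infty$ satisfy local $C^{1,\alpha}$ estimates, up to smooth parts of the boundary on which $u=0$ [To, Lie]. These estimates are uniform under dilations that enlarge the domain. Solutions of (1.1) belong to $C^{1,\alpha}(\overline\Omega)$, and they are smooth near interior points where $\nabla u\ne0$. We also use the weak comparison principle, Harnack's inequality [Tr], and the strong maximum principle and Hopf lemma [Va].

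By [Se, KV], a nonnegative $p$-harmonic function $k$ in a punctured ball around $0$ either extends $p$-harmonically, or satisfies, for some $c>0$,

$$k/\Gamma\to c,\qquad |x|^{a+1}|\nabla(k-c\Gamma)|\to0\quad\text{as }x\to0,\qquad -\Delta_pk=c^{p-1}\delta_0.\tag{2.1}$$

The function $G_\xi$ exists and is unique [KV]. A nonnegative $p$-harmonic function in $\mathbb R^N\setminus\{0\}$ has a limit at infinity by Harnack's inequality. By (2.1) and comparison, it equals $c_1\Gamma+c_2$ with $c_1,c_2\ge0$.

### 2.2. Bubble and limit problem

The function $U$ solves $-\Delta_pU=U^{p^*-1}$, and $\int U^{p^*}=S^{N/p}$. Let $v\ge0$ solve $-\Delta_pv=v^{p^*-1}$. We use the following results.

* **(L1)** If $v\in\mathcal D^{1,p}(\mathbb R^N)$ is an entire solution with $v(0)=\max v=1$, then $v=U$ [DMMS, Ve, Sc].
* **(L2)** The conclusion of (L1) persists if finite energy is replaced by $\sup_{L\ge1}\int_{B_{2L}\setminus B_L}(|\nabla v|^p+v^{p^*})<\infty$. This is a special case of the classification under energy growth conditions in [CMR]; the case $p=2$ is in [CGS].
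* **(L3)** A solution in $\mathcal D_0^{1,p}$ of a half-space vanishes [MW].
* **(L4)** An entire solution in $\mathbb R^{N-1}$ vanishes, since the exponent is subcritical there [SZ].

For $\eta\ne0$ put
$$\mathsf A(\eta):=|\eta|^{p-2}\Big(I+(p-2)\frac{\eta\otimes\eta}{|\eta|^2}\Big),$$
and let $Z_0:=\frac{N-p}pU+y\cdot\nabla U$ and $Z_i:=\partial_iU$. The nondegeneracy of $U$ is known [PV]. We need a version that assumes no equation across the origin.

**Lemma 2.1.** *Let $\omega\in H^1_{loc}(\mathbb R^N\setminus\{0\})$ solve $-\operatorname{div}(\mathsf A(\nabla U)\nabla\omega)=(p^*-1)U^{p^*-2}\omega$ in $\mathbb R^N\setminus\{0\}$. If*
$$\int_{\mathbb R^N}|\nabla U|^{p-2}|\nabla\omega|^2+\int_{|y|>1}|\nabla U|^{p-2}\frac{\omega^2}{|y|^2}<\infty,$$
*then $\omega\in\operatorname{span}\{Z_0,\dots,Z_N\}$.*

*Proof.* Let $f(r)$ be the component of $\omega$ along a spherical harmonic of degree $l$. With $\varrho=r^{N-1}|U'|^{p-2}$ and $\Lambda_l=l(l+N-2)$,
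$$-(p-1)(\varrho f')'+\Lambda_l\,\varrho\, r^{-2}f=(p^*-1)r^{N-1}U^{p^*-2}f .$$
The integrals $\int_0^\infty\varrho(f'^2+\Lambda_lr^{-2}f^2)$ and $\int_1^\infty\varrho r^{-2}f^2$ are finite.

For $l=0$ and $l=1$, the same equation is solved by $Z=Z_0$ and $Z=U'$ respectively. Since $\varrho\asymp r^{a+1}$ at infinity, $\int_1^\infty\varrho(Z'^2+r^{-2}Z^2)<\infty$. The constant Wronskian $\varrho(f'Z-fZ')$ is therefore integrable against $dr/r$ on $(1,\infty)$. Hence it vanishes, and $f$ is a multiple of $Z$.

Let $l\ge2$. The equation with $l=1$ has the positive solution $-U'$, so its quadratic form is nonnegative on compactly supported functions. Testing the equation for $f$ with $\zeta^2f$, where $\zeta\in C_c^\infty(0,\infty)$, we get
$$(\Lambda_l-\Lambda_1)\int\varrho r^{-2}\zeta^2f^2\le(p-1)\int\varrho\,\zeta'^2f^2 .$$
Take $\zeta=1$ on $[1/L,L]$, supported in $[1/(2L),2L]$, with $|\zeta'|\le C/r$. Letting $L\to\infty$ gives $f=0$. ∎

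### 2.3. Pohozaev-type identities

The Pucci–Serrin identity holds for $C^1$ solutions [DMS]. For a solution of (1.1) and any $z\in\mathbb R^N$ it reads

$$\frac{p-1}p\int_{\partial\Omega}|\nabla u|^p\,(x-z)\cdot\nu=\frac{N\varepsilon}{qp^*}\int_\Omega u^q.\tag{2.2}$$

In particular, $\int_{\partial\Omega}|\nabla u|^p\nu=0$. On a ball $B_r\Subset\Omega$ centered at $0$ it gives

$$\int_{\partial B_r}\Big[|\nabla u|^{p-2}\partial_ru\Big(r\partial_ru+\frac{N-p}pu\Big)-\frac rp|\nabla u|^p+\frac rqu^q\Big]=\frac{N\varepsilon}{qp^*}\int_{B_r}u^q\ \ge0.\tag{2.3}$$

### 2.4. The $p$-Green function

Call $\xi\in\Omega$ *admissible* if $(x-\xi)\cdot\nu>0$ on $\partial\Omega$. Every point is admissible under (C), and the origin is admissible under (S).

Fix an admissible $\xi$ and write $G=G_\xi$. For $\lambda<1$, the function $\lambda^{-a}G(\xi+(x-\xi)/\lambda)$ is the Green function of a subdomain of $\Omega$, so it lies below $G$. Differentiating at $\lambda=1$ gives

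$$V_0:=aG+(x-\xi)\cdot\nabla G\le0 .$$

Together with Hopf's lemma, this shows that $\nabla G\ne0$ in $\overline\Omega\setminus\{\xi\}$. Hence $G$ is smooth there.

Set $g:=|\nabla G|=-\partial_\nu G$ on $\partial\Omega$, and $\mathcal L:=\operatorname{div}(\mathsf A(\nabla G)\nabla\,\cdot)$. The constants and the functions $G$, $\partial_iG$, $V_0$ lie in the kernel of $\mathcal L$. By (2.1), $\mathcal L$ is uniformly elliptic on the dyadic annuli around $\xi$, after rescaling.

**Lemma 2.2.** *Let $V\in C^1(\overline\Omega\setminus\{\xi\})$ satisfy $\mathcal LV=0$, and $V=o(G)$ at $\xi$. Then $|V|\le\max_{\partial\Omega}|V|$, the function $V$ extends continuously to $\xi$, and*

$$V(\xi)=\int_{\partial\Omega}g^{p-1}V,\qquad \int_\Omega\mathsf A(\nabla G)\nabla V\cdot\nabla V=(p-1)\int_{\partial\Omega}g^{p-2}V\partial_\nu V.\tag{2.4}$$

*Moreover, the limit $\mathcal R(\xi)$ exists, and*

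$$a\,\mathcal R(\xi)=\int_{\partial\Omega}g^p\,(x-\xi)\cdot\nu>0.\tag{2.5}$$

*Proof.* Compare $\pm V$ with $\max_{\partial\Omega}|V|+\delta G$ and let $\delta\to0$. This gives the bound, and the same maximum principle holds in punctured balls.

Let $\ell=\liminf_{x\to\xi}V$ and $\delta>0$. Harnack's inequality for $V-\ell+\delta$ gives $V\le\ell+C\delta$ on a sequence of spheres shrinking to $\xi$, hence inside these spheres. So $V(x)\to\ell$ as $x\to\xi$. By interior estimates, $|\nabla V|=o(|x-\xi|^{-1})$.

Now apply Green's identities in $\Omega\setminus B_r(\xi)$. We have $\mathsf A(\nabla G)\nabla G=(p-1)|\nabla G|^{p-2}\nabla G$, and $|\mathsf A(\nabla G)|\,r^{N-1}\asymp r^{a+1}$ on $\partial B_r(\xi)$. Letting $r\to0$ yields (2.4).

By (2.1), $V_0=o(G)$, so the above applies to $V_0$. Along rays from $\xi$ we have $\partial_r\big(r^a(G-\Gamma)\big)=r^{a-1}V_0$, and $r^a(G-\Gamma)\to0$ as $r\to0$. Hence $G-\Gamma\to V_0(\xi)/a$. Since $V_0=-g\,(x-\xi)\cdot\nu$ on $\partial\Omega$, (2.5) follows from (2.4). ∎

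**Proposition 2.3.** *Assume (C). For $e\in\mathbb R^N$, the limit $W_e:=\lim_{t\to0}(G_{\xi+te}-G_\xi)/t$ exists in $C^1_{loc}(\overline\Omega\setminus\{\xi\})$. It satisfies*

$$\mathcal LW_e=0,\qquad W_e=0\text{ on }\partial\Omega,\qquad V_e:=W_e+\partial_eG\ \text{ is bounded}.\tag{2.6}$$

*Furthermore, $\mathcal R\in C^2(\Omega)$ and $D^2\mathcal R>0$. For every $z\in\mathbb R^N$,*

$$\int_{\partial\Omega}g^p\,(x-z)\cdot\nu=a\mathcal R(\xi)+(\xi-z)\cdot\nabla\mathcal R(\xi),\tag{2.7}$$

$$-p\int_{\partial\Omega}g^{p-1}\partial_\nu W_e\,(x-z)\cdot\nu=(a+1)\,e\cdot\nabla\mathcal R(\xi)+D^2\mathcal R(\xi)(e,\xi-z).\tag{2.8}$$

*Proof.* Extend the Green functions by zero, and let $D_t:=(G_{\xi+te}(\cdot+te)-G_\xi)/t$. The two functions in the numerator have the same pole, and their ratio tends to $1$ there. Both are $O(|t|)$ on the boundary of $\Omega\cap(\Omega-te)$ and outside this set. By comparison, $|D_t|\le C$.

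Consequently $(G_{\xi+te}-G_\xi)/t$ is bounded on compact subsets of $\overline\Omega\setminus\{\xi\}$. On such sets it solves a linear uniformly elliptic equation whose coefficients converge to those of $\mathcal L$ in a Hölder norm, and it vanishes on $\partial\Omega$. Schauder estimates give subsequential $C^1_{loc}$ limits, and these satisfy (2.6).

By Lemma 2.2, (2.6) has at most one solution. So the limit exists and is linear in $e$. The same compactness argument shows that it is continuous in $\xi$.

At $\xi$, the function $D_t$ tends to $-(\mathcal R(\xi+te)-\mathcal R(\xi))/t$. By comparison, this number lies between the minimum and the maximum of $D_t$ on $\partial B_r(\xi)$. Let $t\to0$ and then $r\to0$. Since $D_t\to V_e$, and $V_e=-g\,e\cdot\nu$ on $\partial\Omega$, (2.4) gives
$$\partial_e\mathcal R(\xi)=-V_e(\xi)=\int_{\partial\Omega}g^p\,e\cdot\nu .$$
Thus $\mathcal R\in C^2$. Together with (2.5) this proves (2.7), and differentiating (2.7) in $\xi$ gives (2.8).

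It remains to compute the Hessian. Write $\nu_e=e\cdot\nu$ and $e^\top=e-\nu_e\nu$. Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$, and $H$ its trace. Differentiating the last display,
$$D^2\mathcal R(e,e)=-p\int_{\partial\Omega}g^{p-1}\nu_e\,\partial_\nu W_e=p\int_{\partial\Omega}g^{p-2}V_e\partial_\nu V_e+p\int_{\partial\Omega}g^{p-1}\nu_e\,\partial_\nu\partial_eG .$$
On $\partial\Omega$ the equation gives $(p-1)D^2G(\nu,\nu)=Hg$. Hence $\partial_\nu\partial_eG=\frac{Hg}{p-1}\nu_e-e^\top\cdot\nabla g$. Also $\operatorname{div}_{\partial\Omega}(\nu_ee^\top)=\mathrm{II}(e^\top,e^\top)-H\nu_e^2$. Integrating by parts on $\partial\Omega$ and using (2.4), we find

$$D^2\mathcal R(e,e)=\frac p{p-1}\int_\Omega\mathsf A(\nabla G)\nabla V_e\cdot\nabla V_e+\int_{\partial\Omega}g^p\Big(\frac{H\nu_e^2}{p-1}+\mathrm{II}(e^\top,e^\top)\Big).\tag{2.9}$$

For $e\ne0$, the function $V_e$ changes sign on $\partial\Omega$. So the first integral is positive, and the second is nonnegative. ∎

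## 3. Properties of positive solutions

In the rest of the paper, $\Omega$ satisfies (C) or (S), and $u_n$ solves (1.1) with $\varepsilon=\varepsilon_n\to0$. We omit the index on $\varepsilon$, $q$ and $\theta$.

**Definition 3.1.** The sequence $u_n$ *has one bubble*, with centers $x_n\in\Omega$ and scales $\mu_n\to0$, if the domains $\Omega_n:=(\Omega-x_n)/\mu_n$ exhaust $\mathbb R^N$ and $v_n(y):=\mu_n^\theta u_n(x_n+\mu_ny)$ satisfies

$$v_n\to U\ \text{ in }C^1_{loc}(\mathbb R^N),\qquad |y_n|^\theta v_n(y_n)\to0\ \text{ whenever }|y_n|\to\infty.\tag{3.1}$$

In this section we take $M_n=\max u_n=u_n(x_n)$ and $\mu_n=M_n^{-1/\theta}$.

**Lemma 3.2.** $M_n\to\infty$.

*Proof.* By Poincaré's inequality, $M_n^{q-p}\ge c>0$. If a subsequence of $M_n$ were bounded, $u_n$ would converge in $C^1(\overline\Omega)$ to a positive solution $u$ of the critical problem. By (2.2), $\int_{\partial\Omega}|\nabla u|^p(x-z)\cdot\nu=0$. For an admissible $z$ this contradicts Hopf's lemma. ∎

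**Proposition 3.3.** *If $\limsup\int u_n^q<2S^{N/p}$, then $u_n$ has one bubble.*

*Proof.* Consider rescalings $\rho_n^\theta u_n(z_n+\rho_n\,\cdot)$ with $\rho_n$ bounded. On any set, their energy is at most $1+o(1)$ times that of $u_n$ on the corresponding set.

Suppose they are locally bounded in $\mathbb R^N$, or in $\mathbb R^N\setminus\{0\}$. Then they converge there locally uniformly to some $v\in\mathcal D^{1,p}(\mathbb R^N)$. The limit vanishes outside the limit domain and solves the critical equation inside it, except possibly at $0$. Points have zero $p$-capacity, so we may test the equation with $v$. Sobolev's inequality then gives

$$v\equiv0\qquad\text{or}\qquad\int v^{p^*}\ge S^{N/p}.\tag{3.2}$$

First take $z_n=x_n$ and $\rho_n=\mu_n$. By (L3) the limit domain is $\mathbb R^N$, and by (L1) we have $v_n\to U$. So the balls $B_{L\mu_n}(x_n)$ carry energy at least $S^{N/p}-o(1)$, as $n\to\infty$ and then $L\to\infty$.

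Suppose that $\max|x-x_n|^\theta u_n(x)\to\infty$, the maximum being attained at $z_n$. Put $\rho_n=u_n(z_n)^{-1/\theta}$. Then $\mu_n\le\rho_n\ll|z_n-x_n|$. The rescalings around $z_n$ are locally bounded and equal $1$ at the origin. By (3.2), the balls $B_{L\rho_n}(z_n)$ carry a second amount $S^{N/p}-o(1)$ of energy. They are disjoint from $B_{L\mu_n}(x_n)$, which contradicts the hypothesis. Hence $|x-x_n|^\theta u_n\le C$.

If the second part of (3.1) fails along $y_n$, rescale around $x_n$ with $\rho_n=\mu_n|y_n|$. The rescalings are locally bounded in $\mathbb R^N\setminus\{0\}$, and their limit is not zero. Now (3.2) gives a second amount of energy in annuli of size $\rho_n\gg\mu_n$, again a contradiction. ∎

The last step of the next proof is the sign argument for isolated blow-up points, as in [Li] and [DIS].

**Proposition 3.4.** *Under (S), every sequence $u_n$ has one bubble, with $x_n=0$.*

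*Proof.* By the moving plane theorem of [DS], which holds for all $p>1$, $u_n$ is even in each $x_i$ and nonincreasing in $|x_i|$. So we may take $x_n=0$.

*Step 1: $|x|^\theta u_n\le C$.* Otherwise the maximum of $|x|^\theta u_n$ tends to infinity. Let it be attained at $2z_n$, and put $\rho_n=u_n(z_n)^{-1/\theta}$.

Since $u_n(z_n)\ge u_n(2z_n)$, we have $\rho_n\ll|z_n|$, and $u_n\le4^\theta u_n(z_n)$ in $B_{|z_n|/2}(z_n)$. Also $z_n\in\frac12\overline\Omega\Subset\Omega$. So $\rho_n^\theta u_n(z_n+\rho_n\,\cdot)$ converges to a bounded positive entire solution of the critical equation.

For some $i$, the $i$-th coordinate of $z_n$ has modulus at least $|z_n|/\sqrt N$. The limit is therefore monotone in $y_i$ on all of $\mathbb R^N$. Its supremum over $y_i$ is a positive solution in $\mathbb R^{N-1}$, contrary to (L4).

*Step 2: $v_n\to U$.* A limit $v$ of $v_n$ satisfies $v(0)=\max v=1$ and $v\le C|y|^{-(N-p)/p}$. By rescaled gradient estimates, $|\nabla v|\le C|y|^{-N/p}$. So (L2) applies.

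*Step 3: decay.* Let $\phi_n(r)=r^\theta\max_{|x|=r}u_n$, and fix $\delta>0$ with $B_{2\delta}\Subset\Omega$. As $u_n$ is nonincreasing along rays, it suffices to show that $\phi_n(r_n)\to0$ whenever $\mu_n\ll r_n\le\delta$.

Suppose that $\phi_n(r_n)\ge c>0$, and let $s_n$ minimize $\phi_n$ on $[\mu_n,r_n]$. By Step 2, $\phi_n(s_n)\to0$ and $s_n\gg\mu_n$. By Step 1, Harnack's inequality holds uniformly on dyadic annuli, so $s_n\ll r_n$.

The functions $k_n(y)=u_n(s_ny)/\max_{|x|=s_n}u_n$ are locally bounded in $\mathbb R^N\setminus\{0\}$ and solve
$$-\Delta_pk_n=\phi_n(s_n)^{q-p}k_n^{q-1}.$$
They converge in $C^1_{loc}(\mathbb R^N\setminus\{0\})$ to $k=c_1\Gamma+c_2$. The choice of $s_n$ gives $r^{(N-p)/p}k(r)\ge1$ for all $r>0$. Hence $c_1>0$ and $c_2>0$.

Passing to the limit in (2.3) at radius $s_n$, we obtain
$$0\le|k'|^{p-2}k'\Big(\frac{p-1}pk'+\frac{N-p}pk\Big)\Big|_{r=1}=-\frac{N-p}p\,c_2\,|k'(1)|^{p-1}<0 ,$$
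a contradiction. ∎

## 4. Asymptotic analysis for one-bubble sequences

Let $u_n$ have one bubble, with $x_n=0$ in case (S). The centers need not be maximum points. The two-step barrier argument below is standard; compare [Dr].

**Lemma 4.1.** *For large $n$ and $y\in\overline{\Omega_n}$,*
$$v_n(y)\le C(1+|y|)^{-a},\qquad|\nabla v_n(y)|\le C(1+|y|)^{-a-1}.$$

*Proof.* Let $\psi>0$ be smooth and radial, with $\psi'\ne0$. Suppose that $-\Delta_p\psi>v_n^{q-p}\psi^{p-1}$ in $\Omega_n\setminus B_L$. Then the maximum of $v_n/\psi$ over $\overline{\Omega_n}\setminus B_L$ is attained on $\partial B_L$. Indeed, at an interior maximum point $\nabla v_n\ne0$, so $v_n$ is smooth there, and comparing second derivatives contradicts the strict inequality.

Fix $s\in(\frac{N-p}p,a)$. For $\psi=|y|^{-s}$ we have
$$-\Delta_p\psi=s^{p-1}(p-1)(a-s)|y|^{-p}\psi^{p-1}.$$
By (3.1), this barrier can be used for $L$ and $n$ large. Thus $v_n\le C|y|^{-s}$. It follows that $v_n^{q-p}\le C|y|^{-p-2\sigma}$ for $|y|\ge1$, with some fixed $\sigma>0$.

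Next, $\psi=|y|^{-a}-|y|^{-a-\sigma}$ satisfies $-\Delta_p\psi\ge c|y|^{-p-\sigma}\psi^{p-1}$ for large $|y|$. This gives the bound on $v_n$. The gradient bound follows from rescaled $C^1$ estimates. ∎

Since $a(p^*-1)>N$, dominated convergence yields

$$\int v_n^{q-1}\to\gamma^{p-1},\qquad\int v_n^q\to S^{N/p}.\tag{4.1}$$

Define

$$h_n:=\mu_n^{\theta-a}u_n=\mu_n^{-a}v_n\Big(\frac{\cdot-x_n}{\mu_n}\Big),\qquad\kappa_n:=\mu_n^{a(q-p)-p},\qquad\iota_n:=\mu_n^{(a-\theta)p}.$$

Then $\kappa_n\to0$ and $\iota_n\to0$. Moreover, $-\Delta_ph_n=\kappa_nh_n^{q-1}$ and $u_n^q=\iota_n\kappa_nh_n^q$. Identity (2.2) becomes

$$\frac{p-1}p\int_{\partial\Omega}|\nabla h_n|^p\,(x-z)\cdot\nu=\frac{N\varepsilon}{qp^*\iota_n}\int_\Omega u_n^q.\tag{4.2}$$

**Proposition 4.2.** *We have $x_n\to x_0\in\Omega$, with $\nabla\mathcal R(x_0)=0$ under (C). Moreover,*

$$h_n\to\gamma G_{x_0}\ \text{ in }C^1_{loc}(\overline\Omega\setminus\{x_0\}),\qquad \mu_n^\varepsilon\to1,\qquad \frac{\varepsilon}{\iota_n}\to\frac{p^*\gamma^p\mathcal R(x_0)}{S^{N/p}}.\tag{4.3}$$

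*With $r=|x-x_n|$, for large $n$,*

$$h_n\asymp(\mu_n+r)^{-a}d(x),\qquad|\nabla h_n|\le C(\mu_n+r)^{-a-1},\qquad|\nabla h_n|\ge c\,r^{-a-1}\ \text{ if }r\ge\mu_n.\tag{4.4}$$

*Proof.* For a bounded sequence $\rho_n\gg\mu_n$, let $k_n(y)=(\rho_n/\mu_n)^av_n(\rho_ny/\mu_n)$. By Lemma 4.1,
$$k_n\le C|y|^{-a},\qquad|\nabla k_n|\le C|y|^{-a-1}.$$
By (4.1), $-\Delta_pk_n\rightharpoonup\gamma^{p-1}\delta_0$ in the rescaled domain. Away from $0$, the right-hand side tends to zero uniformly. So $k_n$ converges in $C^1$ away from the origin, up to the boundary, to a nonnegative $p$-harmonic function $k$. If $0$ is interior to the limit domain, then $k$ has flux $\gamma^{p-1}$ around $0$, and $k/\Gamma\to\gamma$ by (2.1).

Suppose that $d(x_n)\to0$, and take $\rho_n=d(x_n)\gg\mu_n$. The limit domain is a half-space $\Pi$ containing $0$, with outer normal $\nu_0$. By Hopf's lemma, $|\nabla k|>0$ on $\partial\Pi$. On the other hand, the boundary integral of $|\nabla k_n|^p\,\nu\cdot\nu_0$ vanishes by (2.2). Its part in $\{|y|>L\}$ is $O(L^{-a-1})$, uniformly in $n$. Hence $\int_{\partial\Pi}|\nabla k|^p=0$, a contradiction.

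So $x_n\to x_0\in\Omega$. The choice $\rho_n=1$ gives $h_n\to\gamma G_{x_0}$. For $\rho_n\to0$ the limit is $k=\gamma\Gamma$, because $k$ decays at infinity.

The upper bounds in (4.4) follow from Lemma 4.1. If a lower bound failed along a sequence of points, their distances $r_n$ from $x_n$ would satisfy, along a subsequence, one of
$$r_n=O(\mu_n),\qquad\mu_n\ll r_n\ll1,\qquad r_n\asymp1 .$$
The corresponding $C^1$ limits are $U$, $\gamma\Gamma$ and $\gamma G_{x_0}$. Each is positive in its domain, and its gradient does not vanish away from the center, including on $\partial\Omega$. This excludes all three cases.

The left side of (4.2) is bounded, and $\int u_n^q\ge\int v_n^q\ge c$. So $\varepsilon\le C\iota_n\le C\mu_n^{a/2}$. This gives $\mu_n^\varepsilon\to1$, and then $\int u_n^q\to S^{N/p}$ by (4.1).

Passing to the limit in (4.2) with $z=x_0$, and using (2.5), gives the last limit in (4.3). Finally, $\int_{\partial\Omega}|\nabla h_n|^p\nu=0$. Under (C), (2.7) then gives $\nabla\mathcal R(x_0)=0$. ∎

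*Proof of Theorem 1.3.* Along any sequence $\varepsilon_n\to0$, Proposition 3.3 or 3.4 applies, with $\mu_n=M_n^{-1/\theta}$. Since $\mu_n^\varepsilon\to1$, we have
$$\mu_n^{\theta-a}=(1+o(1))M_n^{\frac1{p-1}},\qquad \iota_n=(1+o(1))M_n^{-\frac p{p-1}}.$$
The claims follow from Lemma 4.1 and Proposition 4.2. Under (C), $x_0$ does not depend on the sequence, because $\mathcal R$ is strictly convex. ∎

## 5. Uniqueness

*Proof of Theorems 1.1 and 1.2.* An extremal of (1.2) does not change sign, by the strong maximum principle. A suitable multiple of it solves (1.1), with energy $\lambda_q(\Omega)^{q/(q-p)}$. Hölder's inequality and fixed test functions show that $\lambda_q(\Omega)\to S$, so this energy tends to $S^{N/p}$. It therefore remains to prove uniqueness of the solution.

Suppose that $u_n\ne\bar u_n$ solve (1.1) for the same $\varepsilon_n\to0$, with energies at most $E$ in the setting of Theorem 1.1. By Section 3, both sequences have one bubble. Denote their parameters by $(x_n,\mu_n)$ and $(\bar x_n,\bar\mu_n)$. By Theorem 1.3, both sequences of centers converge to the same point $x_0$, and $\bar\mu_n/\mu_n\to1$.

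**Step 1. Matching the bubbles.** Choose $\psi_0,\dots,\psi_N\in C_c^\infty(\mathbb R^N\setminus\{0\})$ with $\int Z_i\psi_j=\delta_{ij}$. The maps
$$(\sigma,\xi)\mapsto\Big(\int\big(\sigma^\theta v_n(\xi+\sigma y)-U(y)\big)\psi_j(y)\,dy\Big)_{j=0}^N$$
converge in $C^1$ near $(1,0)$. The limit map vanishes at $(1,0)$, and its differential there is the identity. So these maps have zeros converging to $(1,0)$. The same is true for $\bar v_n$.

We may thus modify the centers and scales, keeping (3.1) and $\bar\mu_n/\mu_n\to1$, so that

$$\int(\bar v_n-v_n)\psi_j=0,\qquad j=0,\dots,N.\tag{5.1}$$

Under (S) we take $\psi_0$ radial and $\psi_i$ odd in $y_i$. Then only the scales need adjusting, and $x_n=\bar x_n=0$.

From now on we drop the index $n$, except on the centers. Put
$$\lambda=\bar\mu/\mu,\qquad t=|\lambda-1|+|\bar x_n-x_n|\to0,$$
and
$$h=\mu^{\theta-a}u,\qquad\bar h=\mu^{\theta-a}\bar u,\qquad\hat h(x)=\lambda^\theta\,\bar h\big(\bar x_n+\lambda(x-x_n)\big)=\mu^{-a}\,\bar v\Big(\frac{x-x_n}\mu\Big).$$
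All three functions solve $-\Delta_pk=\kappa k^{q-1}$ in their domains. Each converges to $\gamma G$ away from $x_0$, where $G=G_{x_0}$.

Fix $r_0$ with $B_{3r_0}(x_0)\Subset\Omega$. Let $\chi\in C_c^\infty(B_{2r_0}(x_0))$ satisfy $0\le\chi\le1$, and $\chi=1$ on $B_{r_0}(x_0)$. Define
$$\tilde h=\chi\hat h+(1-\chi)\bar h,\qquad w=\tilde h-h,\qquad b=|\nabla h|+|\nabla\tilde h|.$$
Then $\tilde h$ vanishes on $\partial\Omega$ and satisfies (4.4).

Near the annulus $\mathcal A=B_{2r_0}(x_0)\setminus B_{r_0}(x_0)$ the equation is uniformly elliptic, so $\bar h$ is bounded in $C^3$ there. Hence $\|\hat h-\bar h\|_{C^2(\mathcal A)}\le Ct$, and

$$-\Delta_p\tilde h=\kappa\tilde h^{q-1}+f\ \text{ in }\Omega,\qquad|f|\le Ct\,\mathbf 1_{\mathcal A}.\tag{5.2}$$

**Step 2. A Hardy inequality.** Set
$$\mathcal E=\int_\Omega b^{p-2}|\nabla w|^2,\qquad\mathcal K=\kappa\int_\Omega h^{q-2}w^2,\qquad\mathcal H=\mathcal K+\int_\Omega\frac{b^p}{h^2}w^2 ,$$
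where the first integrand is $0$ at points where $b=0$. These integrals are finite, since $|w|\le Ch$ and $|\nabla w|\le b$.

By (4.4), $b^p\le C(|\nabla h|^p+\kappa h^q)$. The first term on the right suffices for $|x-x_n|\ge\mu$, and the second for $|x-x_n|\le\mu$. Testing the equation for $h$ with $w^2/h$, we get
$$\int\Big(\kappa h^{q-2}+\frac{|\nabla h|^p}{h^2}\Big)w^2\le2\int b^{p-1}\frac{|w|}h|\nabla w|\le2\,\mathcal E^{1/2}\mathcal H^{1/2}.$$
Therefore

$$\mathcal H\le C\mathcal E.\tag{5.3}$$

**Step 3. The estimate $\mathcal E\le Ct^2$.** Recall that, for every $p>1$,
$$(|\eta|^{p-2}\eta-|\eta'|^{p-2}\eta')\cdot(\eta-\eta')\ge c\,(|\eta|+|\eta'|)^{p-2}|\eta-\eta'|^2 .$$
Subtract the equation for $h$ from (5.2) and test with $w$. Since $\tilde h\asymp h$, we obtain

$$\mathcal E\le C\mathcal K+Ct\,\mathcal H^{1/2}.\tag{5.4}$$

Suppose that, along a subsequence, $\mathcal E>0$ and $t^2/\mathcal E\to0$. Define
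$$\omega_n(y)=\mu^{a/2}\mathcal E^{-1/2}w(x_n+\mu y).$$
On $B_{r_0/(2\mu)}$ this is a multiple of $\bar v-v$. With $\tilde b=|\nabla v|+|\nabla\bar v|$, a change of variables and (5.3) give

$$\int_{B_{r_0/(2\mu)}}\Big(\tilde b^{p-2}|\nabla\omega_n|^2+\frac{\tilde b^p}{v^2}\omega_n^2+v^{q-2}\omega_n^2\Big)\le C.\tag{5.5}$$

So $\omega_n$ converges to some $\omega$, weakly in $H^1_{loc}(\mathbb R^N\setminus\{0\})$ and strongly in $L^2_{loc}(\mathbb R^N\setminus\{0\})$.

Away from the origin, the coefficients of the linear equation for $\bar v-v$ converge locally uniformly to those in Lemma 2.1. By (5.5), $\omega$ satisfies the integrability assumption of that lemma. Together with (5.1), this gives $\omega=0$.

We now show that $\mathcal K/\mathcal E=\int v^{q-2}\omega_n^2\to0$, by splitting the integral into three regions.

* On a fixed annulus $\delta\le|y|\le L$, the integral tends to $0$ by the strong convergence.
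* For $|x-x_n|\ge L\mu$, (4.4) gives $\kappa h^q\le CL^{p-a(q-p)}b^p$. The exponent $p-a(q-p)$ tends to $-\frac p{p-1}$. By (5.3), this region contributes at most $C/L$ for large $n$.
* Near the origin, test the equation for $v$ with $\zeta\omega_n^2$, where $\zeta$ is a cutoff between $B_\delta$ and $B_{2\delta}$. Using (5.5),
$$\int_{B_\delta}\omega_n^2\le C\int_{B_{2\delta}}\tilde b^{p-1}|\omega_n||\nabla\omega_n|+C_\delta\int_{B_{2\delta}\setminus B_\delta}\omega_n^2\le C\sup_{B_{2\delta}}|\nabla U|^{p/2}+o(1).$$

Since $\nabla U(0)=0$, letting $\delta\to0$ and $L\to\infty$ proves that $\mathcal K=o(\mathcal E)$. Then (5.3) and (5.4) give $\mathcal E=o(\mathcal E)$, which is absurd. Hence

$$\mathcal E+\mathcal H\le Ct^2.\tag{5.6}$$

In particular $t>0$, for otherwise $\bar h=\tilde h=h$. We may assume that
$$\frac{\lambda-1}t\to\alpha,\qquad\frac{\bar x_n-x_n}t\to\beta,\qquad|\alpha|+|\beta|=1 .$$
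Under (S) we have $\beta=0$.

**Step 4. The limit away from $x_0$.** In $C^1_{loc}(B_{3r_0}(x_0)\setminus\{x_0\})$,

$$\frac{\hat h-\bar h}{\gamma t}\to\Psi:=\alpha\Big(\frac{N-p}pG+(x-x_0)\cdot\nabla G\Big)+\beta\cdot\nabla G=\alpha V_0-\frac{a\alpha}pG+\beta\cdot\nabla G .$$

Consider
$$\Phi_n:=\frac{\bar h-h}{\gamma t}=\frac{w-\chi(\hat h-\bar h)}{\gamma t}.$$
By (5.6), it is bounded in $H^1(\Omega\setminus B_r(x_0))$ for each small $r>0$. It vanishes on $\partial\Omega$ and solves $-\operatorname{div}(A_n\nabla\Phi_n)=c_n\Phi_n$ in that set. Here $A_n\to\gamma^{p-2}\mathsf A(\nabla G)$ in a Hölder norm, and $|c_n|\le C\kappa\,d^{q-2}$.

Interior estimates bound $\Phi_n$ in $C^2$ near $\partial B_r(x_0)$. On $\Omega\setminus B_r(x_0)$ we have $|c_n\Phi_n|\le C\kappa\|\Phi_n\|_{C^1}$, because $q>1$. Since $\kappa\to0$, this term is absorbed in the global Schauder estimate. Therefore
$$\Phi_n\to W\ \text{ in }C^1_{loc}(\overline\Omega\setminus\{x_0\}),\qquad\mathcal LW=0,\qquad W=0\text{ on }\partial\Omega .$$

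In $B_{r_0}(x_0)\setminus\{x_0\}$ we have $W+\Psi=\lim w/(\gamma t)$. By (5.6) and Fatou's lemma,
$$\int_{B_{r_0}(x_0)}|x-x_0|^{a-N}(W+\Psi)^2<\infty .$$
Local boundedness on dyadic annuli gives $W+\Psi=O(|x-x_0|^{-a/2})=o(G)$.

The functions $V_0$ and $W_\beta+\beta\cdot\nabla G$ are bounded; we set $W_\beta=0$ if $\beta=0$. Hence $W-\frac{a\alpha}pG-W_\beta$ is $o(G)$ at $x_0$, lies in the kernel of $\mathcal L$, and vanishes on $\partial\Omega$. Lemma 2.2 yields

$$W=\frac{a\alpha}p\,G+W_\beta.\tag{5.7}$$

**Step 5. Subtracting the Pohozaev identities.** We first check that

$$\int\bar u^q-\int u^q=o(t).\tag{5.8}$$

By (5.6), and since $\iota\kappa\int h^q=\int u^q\le C$,
$$\iota\kappa\int|\tilde h^q-h^q|\le C\iota\Big(\kappa\int h^q\Big)^{1/2}\mathcal K^{1/2}\le C\iota^{1/2}t .$$
Outside $B_{r_0}(x_0)$ we have $\tilde h^q=\bar h^q+O(t)$. Inside, $\tilde h=\hat h$, and a change of variables gives
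$$\int_{B_{r_0}(x_0)}\hat h^q=\lambda^{\theta q-N}\Big(\int_{B_{r_0}(x_0)}\bar h^q+O(t)\Big),\qquad\lambda^{\theta q-N}=1+O(\varepsilon t).$$
So $\iota\kappa\int\tilde h^q=\int\bar u^q+o(t)$, and (5.8) follows.

Identity (4.2) holds for $(h,u)$ and for $(\bar h,\bar u)$, with the same bounded factor $\varepsilon/\iota$. Subtract the two identities, divide by $t$, and use (5.8). In the limit,

$$\int_{\partial\Omega}g^{p-1}\partial_\nu W\,(x-z)\cdot\nu=0\qquad\text{for every }z\in\mathbb R^N.\tag{5.9}$$

Under (S), we have $W=\frac{a\alpha}pG$ with $|\alpha|=1$. Taking $z=0$ in (5.9) and using (2.5) gives $\mathcal R(0)=0$. This contradicts $\mathcal R(0)>0$.

Under (C), insert (5.7) into (5.9). By (2.7), (2.8) and $\nabla\mathcal R(x_0)=0$,
$$\alpha\,a^2\,\mathcal R(x_0)+D^2\mathcal R(x_0)(\beta,x_0-z)=0\qquad\text{for every }z\in\mathbb R^N .$$
The choice $z=x_0$ gives $\alpha=0$. The choice $z=x_0-\beta$ then gives $\beta=0$, by Proposition 2.3. This contradicts $|\alpha|+|\beta|=1$ and proves both theorems. ∎
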